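\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Kc}{K^{\mathrm{c}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Kontsevich--Zagier rules, uniformly in $p$]
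{Kontsevich--Zagier operation rules for point counts and $p$-adic integrals, uniformly in $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every congruence between numbers of points of definable families which holds over all large finite fields can be deduced from three rules: additivity, change of variables, and a form of Stokes' formula. It follows that two such families have the same number of points if and only if the rules show that their difference is divisible by every integer. Thus the rules account, up to divisible classes, for all identities between $p$-adic integrals that hold for almost all $p$. No conjecture on algebraic cycles is used for this. In large characteristic, the conjectures of Tate and Kimura imply that the divisible classes in question vanish.
\end{abstract}

\maketitle

\section{Introduction}

Kontsevich and Zagier \cite{KZ} asked whether two integral representations of the same period can always be transformed into each other by additivity, change of variables and Stokes' formula. Cluckers and Halupczok \cite{CH} proved an analogue over $\QQ_p$ for a fixed prime $p$. In that case no form of Stokes' formula is needed, and the arithmetic depth of the original question disappears. They left open the problem of finding adequate rules for the motivic integrals of Cluckers and Loeser \cite{CL1}, which describe $p$-adic integrals given by the same formula for all $p$.

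The main result of this paper is that three rules suffice, uniformly in $p$, up to classes that are divisible by every integer. In the terminology of Hrushovski and Kazhdan \cite{HK}, the universal counting theory obeying these rules is, modulo any integer $n$, just counting modulo $n$.

Let us explain the difficulty. If $V\subset\Aff^m_\ZZ$ is a closed subscheme, then the set of $x\in\ZZ_p^m$ reducing into $V$ has measure $p^{-m}\#V(\FF_p)$. So every identity $\#V(\FF_p)=\#W(\FF_p)$ that holds for almost all $p$ gives an identity between integrals. Conversely, cell decomposition reduces all identities between uniform $p$-adic integrals to identities between such counts, in families. These identities are often found by comparing Galois representations or modular forms. That they always have a geometric reason is predicted by the Tate conjecture, and is not known.

Our rules apply to finite sets defined by means of the Frobenius map. The first is additivity. The second is change of variables along a $d$-to-one map. The third says that the number of solutions of $x\in\Gamma(x^q)$ does not change when the multivalued map $\Gamma$ moves in a homotopy. It plays the role of Stokes' formula. The rules define a ring $K_S$ for each parameter set $S$ (Definition~\ref{defn.K}). Theorem~\ref{thm.main} states that two families whose counts are congruent modulo $n$ have the same class in $K_S/nK_S$. It holds in all dimensions and all characteristics, including those dividing $n$. From it we deduce that the counts are equal exactly when the difference of the classes is divisible (Theorem~\ref{thm.id}), and we deduce the corresponding statement for $p$-adic integrals (Theorem~\ref{thm.padic}).

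This falls short of a literal analogue of \cite{CH} in one respect: for an identity we obtain one finite derivation for each modulus, not a single finite derivation. We obtain a single derivation in large characteristic for families of curves, and for arbitrary families only under the conjectures of Tate and Kimura (Proposition~\ref{prop.tate}).

The first two rules, for sets definable in the language of rings, are those of the Grothendieck ring of pseudo-finite fields of Denef and Loeser \cite{DL1,DL2}; see also \cite{KS,Ko}. Denef and Loeser map that ring to the Grothendieck ring of Chow motives, tensored with $\QQ$, where the injectivity of point counting is open. The universality theorems of \cite{HK,StV} compare definable sets in the valued field with sets built from the residue field and the value group; they do not address that injectivity. That numbers of points modulo $n$ are governed by Frobenius elements is classical \cite{Se}, and Johnson \cite{Jo} proved it for definable families. The new point here is that such congruences follow from the rules.

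From \cite{Jo} we borrow the induction by fibrations in curves, and the use of Weil's method of recovering a characteristic polynomial from the orders of kernels. Applying Cauchy's theorem to abstract Euler characteristics is an idea of Strzebo\'nski \cite{St}. Intersection theory for Frobenius equations was developed by Hrushovski \cite{Hr}; we need only an easy case. We also rely on the moving lemma of Friedlander and Voevodsky \cite{FV} and on the structure of the motives of curves and abelian varieties \cite{Sch,DM,Ku}.

\section{Precise statement of the main results}
\label{sec.results}

For each power $q$ of a prime $p$, we equip $\overline\FF_p$ with the map $\sigma(x)=x^q$. A \emph{definable set} $X$ is a collection of sets $X(q)\subset\overline\FF_p^{\,m}$ given by one parameter free formula in the language of rings with $\sigma$. Definable maps are defined by their graphs. All statements about definable sets are meant for all sufficiently large $q$, and we identify sets that agree for such $q$.

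We call $X$ \emph{ring-definable} if $X(q)\subset\FF_q^m$ is given by a ring formula interpreted in $\FF_q$. A \emph{finite family} over $S$ is a definable map $X\to S$ with finite fibers $X_s$. Points of schemes of finite type over $\ZZ$ are coded by means of affine stratifications. When such a scheme $B$ is used as a parameter set, it stands for the collection of the sets $B(\FF_q)$.

A \emph{weight} over $S$ is a definable function $w\colon X\to\ZZ$, on a definable set $X\to S$, which takes finitely many values and whose support is a finite family. We put $[w]:=\sum_{j\neq0}j\,[w^{-1}(j)]$.

Let $B$ be a regular affine scheme of finite type over $\ZZ$, and let $V,W$ be smooth and quasi-projective over $B$. A \emph{finite correspondence} $\Gamma$ from $W$ to $V$ is a $\ZZ$-linear combination of integral closed subschemes of $W\times_BV$, each of which is finite and surjective over a component of $W$. It has a value $\Gamma(y)$ at each geometric point $y$ of $W$, which is a zero-cycle on the corresponding fiber of $V$. Values are compatible with composition, products and base change, and they are effective if $\Gamma$ is; see \cite{SV} and \cite[\S\S8--9]{CD}. The multiplicity $\mult_x\Gamma(y)$ is a constructible function of $(y,x)$, as one sees by pulling $\Gamma$ back to the strata of a fine enough stratification of $W$.

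Suppose now that $W=V$ is smooth and projective over $B$, of constant relative dimension. We put
\[
\fix_\Gamma(b,x):=\mult_x\Gamma(\sigma x)\qquad\text{for } b\in B(\FF_q),\ x\in V_b(\overline\FF_p).
\]
This is a weight over $B$, by Lemma~\ref{lem.sound}. For instance, if $\Gamma$ is the graph of a morphism $u$, then $\fix_\Gamma$ is the characteristic function of $\{x\mid x=u(\sigma x)\}$.

\begin{defn}\label{defn.K}
Let $S$ be a definable set. Consider the abelian group generated by symbols $[X]$, for $X$ a finite family over $S$, with the following relations. We let $K_S$ be its quotient by the torsion subgroup.
\begin{enumerate}
\renewcommand{\theenumi}{R\arabic{enumi}}
\item (Additivity) If $X$ is the disjoint union of definable subsets $X_1$ and $X_2$, then $[X]=[X_1]+[X_2]$.
\item (Change of variables) If there is a definable map $X\to Y$ over $S$ all of whose fibers have exactly $d$ elements, then $[X]=d\,[Y]$.
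\item (Stokes) Let $V\to B$ be smooth and projective as above. Let $H$ be a finite correspondence from $V\times\Aff^1$ to $V$, with restrictions $H_0,H_1$ to $V\times\{0\}$ and $V\times\{1\}$. Then
\[
[\beta^*\fix_{H_0}]=[\beta^*\fix_{H_1}]
\]
for every finite family $T\to S$ and every definable map $\beta\colon T\to B$.
\end{enumerate}
\end{defn}

Fiber products make $K_S$ a commutative ring. We write $\LL$ for the class of $S\times\FF_q$. Counting points respects the rules (Lemma~\ref{lem.sound}). So each $\Xi\in K_S$ has a counting function $\#\Xi(q,s)\in\ZZ$, defined for large $q$ and $s\in S(q)$.

A $\ZZ$-valued function on the sets $B(\FF_q)$ is called \emph{Frobenian} if $B$ has a finite partition into normal integral locally closed subschemes, each with a finite \'etale Galois cover, such that on each part the function depends only on the conjugacy class of Frobenius. A set is Frobenian if its characteristic function is. Frobenian sets are definable.

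By Kiefe's theorem \cite{Ki}, a ring-definable set is a Boolean combination of sets $\{x\mid\exists y\ P(x,y)=0\}$, with $P$ a polynomial over $\ZZ$ and $y$ a single variable. Hence it is Frobenian, and membership in it depends only on the cyclic group generated by Frobenius.

\begin{defn}
Let $S\subset\Aff^d$ be Frobenian. The \emph{classical part} $\Kc_S$ is the subring of those $\Xi\in K_S$ such that $m\Xi=[\psi]$ for some $m\geq1$ and some Frobenian function $\psi$ on some $S\times\Aff^r$.
\end{defn}

In particular, $\Kc_S$ contains the classes of all ring-definable families over $S$. The other elements of $K_S$ occur only in the course of derivations. Here is our main result.

\begin{thm}\label{thm.main}
Let $S$ be a Frobenian set, $\Xi\in\Kc_S$ and $n\geq1$. Then there is a Frobenian function $\psi$ on $S$ with $\Xi-[\psi]\in n\Kc_S$. Moreover, $\Xi\in n\Kc_S$ if and only if $\#\Xi(q,s)\equiv0\bmod n$ for all large $q$ and all $s\in S(q)$.
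\end{thm}

Call $\Xi\in\Kc_S$ \emph{divisible} if it lies in $n\Kc_S$ for every $n\geq1$.

\begin{thm}\label{thm.id}
An element $\Xi\in\Kc_S$ is divisible if and only if $\#\Xi(q,s)=0$ for all large $q$ and all $s\in S(q)$.
\end{thm}

Without parameters, the profinite completion can be described explicitly. Put $\Kc_\QQ:=\varinjlim_N\Kc_{\Spec\ZZ[1/N]}$ and $\Kc_{\FF_p}:=\Kc_{\Spec\FF_p}$.

\begin{cor}\label{cor.compl}
Let $\kappa$ be $\QQ$ or $\FF_p$. Then $\varprojlim_n\Kc_\kappa/n\Kc_\kappa$ is the ring of continuous class functions $\Gal(\bar\kappa/\kappa)\to\widehat\ZZ$.
\end{cor}

We now turn to integrals. Put $\cA:=\ZZ[\LL^{\pm1},(1-\LL^{-a})^{-1}\mid a\geq1]$. For a Presburger set $\Lambda$, let $\cP(\Lambda)$ be the ring of functions $\Lambda\to\cA$ generated by $\cA$ and by the functions $\alpha$ and $\LL^\alpha$, for Presburger functions $\alpha\colon\Lambda\to\ZZ$. Let $S$ be ring-definable, viewed in the residue field. A constructible motivic function on $S\times\Lambda$ in the sense of \cite{CL1} can be written as a finite sum
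\begin{equation}\label{eq.f}
f=\sum_i[X_i]\otimes\varphi_i,
\end{equation}
with $X_i$ ring-definable over $S$ and $\varphi_i\in\cP(\Lambda)$. Its specialization $f_p$ to $\QQ_p$ is obtained by counting points over $\FF_p$ and setting $\LL=p$.

The measures of a family of sets definable in the language of Denef and Pas are given, for large $p$ and whenever they are finite, by a constructible motivic function \cite{CL1,CL2,CGH}. Parameter sets of the form $S\times\Lambda$ suffice for studying identities. Indeed, by Pas' quantifier elimination \cite{Pas}, a constructible motivic function on any parameter set is, after a finite partition, the pull-back of a function \eqref{eq.f} along a definable surjection.

We impose our rules on $f$ by viewing it in $K_S\otimes_{\ZZ[\LL]}\cP(\Lambda)$. This ring is a $\QQ$-algebra (Remark~\ref{rem.Q}).

\begin{thm}\label{thm.padic}
Let $f$ be as in \eqref{eq.f}. Then $f_p=0$ for almost all $p$ if and only if, after removing finitely many characteristics from $S$, one has
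\[
f=\sum_j\Xi_j\otimes\varphi'_j\qquad\text{in }K_S\otimes_{\ZZ[\LL]}\cP(\Lambda)
\]
with $\varphi'_j\in\cP(\Lambda)\otimes\QQ$ and with divisible elements $\Xi_j\in\Kc_S$. The $\Xi_j$ can be chosen to be $\ZZ[\LL]$-linear combinations of the $[X_i]$.
\end{thm}

To get rid of the divisible elements, consider the following statement.
\begin{itemize}
\item[(T)] Over a finitely generated extension of $\QQ$, two Chow motives with rational coefficients are isomorphic as soon as their $\ell$-adic realizations have isomorphic semisimplifications.
\end{itemize}
It follows from the Tate conjecture, including semisimplicity, together with Kimura's conjecture \cite{Kim}. The former gives morphisms in both directions that are invertible on cohomology, and the latter implies that these are isomorphisms.

\begin{prop}\label{prop.tate}
Let $S$ be ring-definable, and let $\Xi\in K_S$ be a $\ZZ$-linear combination of ring-definable families with $\#\Xi=0$. Assume either \textup{(T)}, or that these families are contained in algebraic families of dimension at most one. Then $\Xi=0$ after removing finitely many characteristics from $S$.
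\end{prop}

Theorem~\ref{thm.main} is proved in Section~\ref{sec.proof}, along the following lines. Fermat's little theorem holds in $K_S$, so congruences can be tested on ring homomorphisms $\chi\colon K_S\to\ZZ_\ell$. In Section~\ref{sec.pres} we show that such a $\chi$ has no freedom on curves. For this we consider the finite groups cut out by linear Frobenius equations in powers of a Jacobian. By (R3), their $\chi$-orders are polynomial in the equations, and (R2) determines the valuations of these orders. Together, the two facts determine the polynomial. It follows that, modulo $n$, a family of curves can be replaced by an integer valued function on its base. This lowers the dimension by one and allows an induction.

\section{Sets defined in terms of correspondences}
\label{sec.pres}

We first check that (R3) makes sense and holds for actual counts.

\begin{lem}\label{lem.sound}
Let $V\to B$ be smooth and projective of constant relative dimension, and let $\Gamma$ be a finite correspondence from $V$ to $V$. For all large $q$ and all $b\in B(\FF_q)$, the function $\fix_\Gamma(b,\cdot)$ has finite support, and its sum is the intersection number of $\Gamma_b$ with $F:=\{(\sigma x,x)\}\subset V_b\times V_b$. In particular, counting respects \textup{(R3)}.
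\end{lem}

\begin{proof}
Let $d$ bound the lengths of the geometric fibers of the support of $\Gamma$ over the first factor, and let $q>d$. We work over $\overline\FF_p$. Let $Z$ be a component of $\Gamma_b$ and let $z=(\sigma x,x)$ be a point of $Z\cap F$. Let $\fm$ be the maximal ideal of $\mathcal O_{Z,z}$.

Choose local parameters $t_i$ of $V_b$ at $x$. Applying $\sigma$ to their coefficients gives local parameters $t'_i$ at $\sigma x$. View the $t'_i$ as functions on the first factor and the $t_i$ as functions on the second. Then $F$ is defined near $z$ by the elements $t'_i-t_i^q$.

The ideal $I\subset\mathcal O_{Z,z}$ generated by the $t'_i$ contains $\fm^d$. Hence $t_i^q\in\fm I$, and by Nakayama's lemma the $t'_i-t_i^q$ also generate $I$. So $z$ is isolated in $Z\cap F$. The intersection multiplicity at $z$ is the Samuel multiplicity of $I$, which is also $\mult_xZ(\sigma x)$. This proves the first assertion. The second follows because $H_{0,b}$ and $H_{1,b}$ are rationally equivalent.
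\end{proof}

\begin{rem}\label{rem.funct}
The relations are stable under pull-back along any definable map $S'\to S$. They are also stable under push-forward $\pi_!$ along any finite family $\pi\colon S'\to S$; this is the purpose of $T$ in (R3). Therefore $[X]\cdot[Y]:=[X\times_SY]$ is well defined, pull-back is a ring homomorphism, and $\pi_!\colon K_{S'}\to K_S$ is additive. A finite definable partition of $S$ decomposes $K_S$ as a product.

We will use two further observations. First, let $w$ be a weight on a finite family $Z$, and let $Z\to X$ be a definable map over $S$ with fibers of bounded size. Then summing $w$ along the fibers does not change its class, by (R1) and (R2). Second, the quotient of a definable set by a definable action of a finite group is definable, since finite sets of tuples of bounded size can be coded by symmetric functions.
\end{rem}

\begin{lem}\label{lem.fermat}
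For every prime $\ell$ and every $\Xi\in K_S$, we have $\Xi^\ell-\Xi\in\ell K_S$.
\end{lem}

\begin{proof}
The map $\Xi\mapsto\Xi^\ell-\Xi$ is additive modulo $\ell$, so we may assume $\Xi=[X]$. Cyclic permutation acts freely on the complement of the diagonal in the $\ell$-th fiber power of $X$. Apply (R2) to the quotient map.
\end{proof}

\begin{rem}\label{rem.Q}
In particular, $\ell$ divides $\LL^\ell-\LL$, which is a unit of $\cA$. So $K_S\otimes_{\ZZ[\LL]}\cA$ is a $\QQ$-algebra. The same argument applies before dividing by torsion in Definition~\ref{defn.K}, so that step makes no difference for integrals.
\end{rem}

The next lemma is a standard fact about binomial rings.

\begin{lem}\label{lem.test}
Let $K$ be a torsion free commutative ring in which $x^\ell-x\in\ell K$ for all $x$ and all primes $\ell$. Then $x\in nK$ if and only if $\chi(x)\in n\ZZ_\ell$ for all primes $\ell\mid n$ and all ring homomorphisms $\chi\colon K\to\ZZ_\ell$.
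\end{lem}

\begin{proof}
We may assume $n=\ell^e$. Let $\fm$ be a maximal ideal containing $\ell$. The local ring $K_\fm/\ell$ satisfies $x^\ell=x$ identically, so it is $\FF_\ell$. Since $K_\fm$ is torsion free, $K_\fm/\ell^j=\ZZ/\ell^j$ for all $j$. This defines a homomorphism $\chi_\fm\colon K\to\ZZ_\ell$. If $\chi_\fm(x)\in n\ZZ_\ell$ for all such $\fm$, then $x$ vanishes in all localizations of $K/nK$ at maximal ideals, hence in $K/nK$. The converse is clear.
\end{proof}

\begin{notn}
For the rest of this section, $\kappa$ is the perfect closure of a finitely generated field, and $G_\kappa=\Gal(\bar\kappa/\kappa)$. A \emph{model} of $\kappa$ is a regular scheme $B=\Spec R$, where $R\subset\kappa$ is a finitely generated subring whose fraction field has perfect closure $\kappa$. We put $K_\kappa:=\varinjlim_BK_B$.

Finite radicial surjections are bijective on $\FF_q$-points. So $K_\kappa$ is also the limit of the $K_U$ over the non-empty open subsets $U$ of one fixed model. The ring $K_\kappa$ satisfies the hypotheses of Lemma~\ref{lem.test}. Varieties and correspondences over $\kappa$ will be spread out over a suitable model without further mention.

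A locally constant class function $\psi\colon G_\kappa\to\ZZ$ defines a Frobenian function on some model, and hence an element $[\psi]\in K_\kappa$. Let $\chi\colon K_\kappa\to\ZZ_\ell$ be a ring homomorphism. The conjugacy classes of a finite quotient of $G_\kappa$ give orthogonal idempotents with sum $1$, and $\chi$ sends exactly one of them to $1$. By compactness there is $\gamma_\chi\in G_\kappa$ such that
\begin{equation}\label{eq.gamma}
\chi([\psi])=\psi(\gamma_\chi)\qquad\text{for all such }\psi.
\end{equation}
We extend $\chi$ to $K_\kappa\otimes\QQ\to\QQ_\ell$, and we write $v$ for the $\ell$-adic valuation.
\end{notn}

We use covariant effective Chow motives over $\kappa$ with rational coefficients. For smooth projective $V,W$, the group of finite correspondences from $V$ to $W$, modulo the differences $H_1-H_0$, is the Chow group $\mathrm{CH}_{\dim V}(V\times W)$, compatibly with composition. This is \cite[Theorem~7.1]{FV}; see the proof of \cite[Proposition~2.1.4]{Vo}.

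\begin{lem}\label{lem.trace}
The assignment $N(V,\Gamma):=[\fix_\Gamma]$ extends to $\QQ$-linear maps
\[
N(M,\cdot)\colon\operatorname{End}(M)\to K_\kappa\otimes\QQ,
\]
one for each motive $M$. They satisfy $N(M,f'f)=N(M',ff')$ for $f\colon M\to M'$ and $f'\colon M'\to M$, and they are multiplicative in tensor products. On a direct sum, $N$ is the sum of its values on the diagonal blocks.
\end{lem}

\begin{proof}
By (R1), $N(V,\Gamma)$ is additive in $\Gamma$. By (R3), it depends only on the rational equivalence class of $\Gamma$. It is clearly multiplicative in products.

Let $\Gamma$ go from $V$ to $W$ and $\Gamma'$ from $W$ to $V$. To show $N(V,\Gamma'\Gamma)=N(W,\Gamma\Gamma')$, we may assume that both are effective. By Remark~\ref{rem.funct}, the two sides are the classes of the weights
\[
(x,y)\mapsto\mult_y\Gamma(\sigma x)\cdot\mult_x\Gamma'(y)
\quad\text{and}\quad
(y,x')\mapsto\mult_{x'}\Gamma'(\sigma y)\cdot\mult_y\Gamma(x').
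\]
Since $\Gamma'_b$ is defined over $\FF_q$, we have $\mult_{\sigma x}\Gamma'(\sigma y)=\mult_x\Gamma'(y)$. So the definable bijection $(x,y)\mapsto(y,\sigma x)$ identifies the two weights.

A linear map with this trace property extends formally to direct sums and direct summands, with the stated properties.
\end{proof}

Note that $N(V,\mathrm{id})$ is the class of the family of the sets $V_b(\FF_q)$. Applying this to $\PP^1$, we see that the identity of the Lefschetz motive has trace $\LL$.

The following lemma is Cauchy's theorem for $\chi$.

\begin{lem}\label{lem.cauchy}
Let $G$ be a definable family of finite abelian groups over a model $B$, and let $\chi\colon K_\kappa\to\ZZ_\ell$ be a ring homomorphism. Suppose that for each $i\geq1$ there is a definable subset $B_i\subset B$ with $\chi([B_i])=1$, over which the $\ell^i$-torsion of $G$ has constant order $\ell^{e_i}$. Then $v(\chi([G]))=\sup_ie_i$.
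\end{lem}

\begin{proof}
Restricting families to the intersection of finitely many $B_i$ does not change the values of $\chi$. In particular these intersections are non-empty, so $(e_i)$ is non-decreasing. By (R2),
\[
\chi([G])=\ell^{e_i}\chi([\ell^iG]).
\]
This settles the case where the $e_i$ are unbounded.

Otherwise choose $i$ with $e_i$ maximal. Over $B_i\cap B_{i+1}$, the group $G':=\ell^iG$ has no element of order $\ell$. Following McKay's proof of Cauchy's theorem, consider the set of $(x_1,\dots,x_\ell)\in G'^\ell$ with sum zero. It is in definable bijection with $G'^{\ell-1}$, and cyclic permutation acts freely on the complement of the origin. Hence $\chi([G'])^{\ell-1}\equiv1\bmod\ell$, so $\chi([G'])$ is a unit.
\end{proof}

For an abelian variety $A$ over $\kappa$, put $T_\ell A:=\varprojlim_iA(\bar\kappa)[\ell^i]$. We allow $\ell$ to be the characteristic of $\kappa$. By \cite{DM,Ku}, the motive of $A$ has a decomposition $\bigoplus_ih_i(A)$ which is functorial for homomorphisms. The functor $h_1$ is additive, and $h_i$ is its $i$-th symmetric power. In particular, multiplication by an integer $a$ acts on $h_i(A)$ as $a^i$.

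\begin{prop}\label{prop.ab}
Let $u$ be an endomorphism of an abelian variety $A$ over $\kappa$, and let $\chi\colon K_\kappa\to\ZZ_\ell$ be a ring homomorphism. Then
\[
\sum_i\chi\big(N(h_i(A),u)\big)\,t^i=\det(1-t\,u\gamma_\chi\mid T_\ell A).
\]
\end{prop}

\begin{proof}
Denote the left hand side by $Q(t)$ and the right hand side by $P(t)$. Both lie in $\QQ_\ell[t]$ and have constant term $1$. Let $g=\dim A$, and let $r$ be the rank of $T_\ell A$.

For $f\in M_k(\ZZ)$, consider the endomorphism $f\otimes u$ of $A^k$, and put
\[
D(f):=\chi\big(N(A^k,f\otimes u)\big).
\]
By the facts just recalled, $D$ is a polynomial in the entries of $f$, whose homogeneous part of degree $i$ comes from $h_i(A^k)$. By Lemma~\ref{lem.trace}, $D$ is invariant under conjugation by $\mathrm{SL}_k(\ZZ)$, which is Zariski dense in $\mathrm{SL}_k$. By multiplicativity, its value on a diagonal matrix with entries $a_1,\dots,a_k$ is $\prod_jQ(a_j)$. Therefore
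\begin{equation}\label{eq.D}
D(f)=\prod_{j=1}^kQ(\alpha_j)
\end{equation}
for every $f\in M_k(\QQ)$ with eigenvalues $\alpha_1,\dots,\alpha_k$.

Let $m$ be a power of $\ell$, and let ${}^t[m]$ be the transposed graph of multiplication by $m$ on $A^k$. It is a finite correspondence. Since $[m]\circ{}^t[m]=m^{2gk}$, it acts on $h_i(A^k)$ as $m^{2gk-i}$. Hence, for $f\in M_k(\ZZ)$ and $\Gamma:={}^t[m]\circ(f\otimes u)$, we have
\begin{equation}\label{eq.NG}
\chi\big(N(A^k,\Gamma)\big)=m^{2gk}D(f/m).
\end{equation}
Over a small enough model, the value of ${}^t[m]$ at $y$ is the sum of the points $x$ with $mx=y$, each with multiplicity $m^{(2g-r)k}$, the inseparable degree of $[m]$. So $\fix_\Gamma$ is $m^{(2g-r)k}$ times the characteristic function of
\[
G:=\{x\in A^k\mid mx=(f\otimes u)(\sigma x)\}.
\]
This is a definable family of abelian groups, which are finite by Lemma~\ref{lem.sound}. From \eqref{eq.D} and \eqref{eq.NG} we get
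\begin{equation}\label{eq.G1}
\chi([G])=m^{rk}\prod_jQ(\alpha_j/m).
\end{equation}

Next we compute the valuation of $\chi([G])$ directly. Let $E$ be the endomorphism $m-f\otimes u\gamma_\chi$ of $(T_\ell A)^k$, and let $\ell^{e_i}$ be the order of the kernel of $E$ on $(T_\ell A/\ell^i)^k$. For each $i$, the finite Galois module $A(\bar\kappa)[\ell^i]$ describes the $\ell^i$-torsion points of the fibers of $A$ over a dense open subset of the model. Let $B_i$ be the set of points of that subset whose Frobenius is conjugate to $\gamma_\chi$ in the Galois group of this module. Then $\chi([B_i])=1$ by \eqref{eq.gamma}, and over $B_i$ the $\ell^i$-torsion of $G$ has order $\ell^{e_i}$. Since $\sup_ie_i=v(\det E)$, Lemma~\ref{lem.cauchy} gives
\begin{equation}\label{eq.G2}
v(\chi([G]))=v(\det E)=v\Big(m^{rk}\prod_jP(\alpha_j/m)\Big).
\end{equation}

Now take companion matrices for $f$. Comparing \eqref{eq.G1} and \eqref{eq.G2}, we find
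\begin{equation}\label{eq.val}
v\Big(\prod_jQ(\beta_j)\Big)=v\Big(\prod_jP(\beta_j)\Big)
\end{equation}
whenever the $\beta_j$ are the roots of a monic polynomial over $\ZZ[1/\ell]$. Both products depend continuously on the coefficients of that polynomial, so \eqref{eq.val} holds for all monic polynomials over $\QQ_\ell$.

Let $\beta\in\overline\QQ_\ell$ have minimal polynomial $\mu$, and apply \eqref{eq.val} to $\mu(t-\ell^j)$. As $j\to\infty$, the two sides are
\[
j\deg(\mu)\operatorname{ord}_\beta(Q)+O(1)\qquad\text{and}\qquad j\deg(\mu)\operatorname{ord}_\beta(P)+O(1).
\]
So $P$ and $Q$ have the same roots with the same multiplicities. Thus $P=Q$.
\end{proof}

Call $\Xi\in K_\kappa\otimes\QQ$ \emph{determined} if, for each prime $\ell$, there is a continuous class function $\theta_\ell\colon G_\kappa\to\QQ_\ell$ such that $\chi(\Xi)=\theta_\ell(\gamma_\chi)$ for all ring homomorphisms $\chi\colon K_\kappa\to\ZZ_\ell$. The determined elements form a $\QQ$-subalgebra.

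\begin{cor}\label{cor.curves}
Let $C$ be a smooth affine variety over $\kappa$ of pure dimension $0$ or $1$, and let $u$ be an automorphism of $C$. Then the class of $\{x\in C\mid x=u(\sigma x)\}$ is determined.
\end{cor}

\begin{proof}
In dimension $0$, the class is of the form $[\psi]$ by Remark~\ref{rem.funct}, and \eqref{eq.gamma} applies.

In dimension $1$, the curve $C$ has a smooth compactification since $\kappa$ is perfect, and $u$ extends to it. By the case of dimension $0$, we may replace $C$ by this compactification. The motive of $C$ is the sum of the motive of $\pi_0(C)$, the motive $h_1(J)$ of the Jacobian $J$, and the product of the motive of $\pi_0(C)$ with the Lefschetz motive. The diagonal blocks of $u$ are given by its actions on $\pi_0(C)$ and on $J$; see \cite[\S3]{Sch}. Hence
\[
N(C,u)=(1+\LL)\,N(\pi_0(C),u)+N(h_1(J),u).
\]
The last term is determined by Proposition~\ref{prop.ab}. So is $\LL$, by the same proposition, because the Lefschetz motive is $h_2$ of an elliptic curve.
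\end{proof}

\section{Proof of Theorem \ref{thm.main}}
\label{sec.proof}

The main step is to show that, modulo $n$, the rules evaluate the sum of a Frobenian function along any morphism.

\begin{prop}\label{prop.push}
Let $B$ be an affine scheme of finite type over $\ZZ$, let $\psi$ be a Frobenian function on $B\times\Aff^r$, and let $n\geq1$. Then there is a Frobenian function $\psi'$ on $B$ such that $[\psi]-[\psi']\in nK_B$.
\end{prop}

\begin{proof}
Push-forward preserves congruences modulo $n$. So we can treat one coordinate at a time, and assume $r=1$. By noetherian induction, we may assume that $B$ is integral, and it suffices to find $\psi'$ over a non-empty open subset of $B$. Let $\kappa$ be the perfect closure of the function field of $B$. We have to find a locally constant class function $\psi'\colon G_\kappa\to\ZZ$ with $[\psi]-[\psi']\in nK_\kappa$.

We claim that $[\psi]$ is determined. The partition defining $\psi$ induces a partition of $\Aff^1_\kappa$ into an open subset and finitely many closed points. Let $Y$ be one of the parts, with its \'etale Galois cover $C\to Y$ of group $\Delta$. For $u\in\Delta$, consider the map
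\[
\{x\in C_b(\overline\FF_p)\mid x=u(\sigma x)\}\longrightarrow Y_b(\FF_q).
\]
Its image is the set of points whose Frobenius is conjugate to $u^{-1}$. Each of its non-empty fibers has as many elements as the centralizer of $u$. By (R2) and Corollary~\ref{cor.curves}, the class of this image is determined. Since $[\psi]$ is a linear combination of such classes, the claim follows.

Let $\theta_\ell$ be the resulting class functions. The set where $\theta_\ell$ takes values in $\ZZ_\ell$ is open and closed in $G_\kappa$, and on it $\theta_\ell$ is locally constant modulo $n\ZZ_\ell$. By the Chinese remainder theorem, there is a locally constant class function $\psi'\colon G_\kappa\to\ZZ$ such that, for each $\ell\mid n$, we have $\psi'\equiv\theta_\ell\bmod n\ZZ_\ell$ on this set.

Now let $\ell\mid n$ and let $\chi\colon K_\kappa\to\ZZ_\ell$ be a ring homomorphism. Then $\theta_\ell(\gamma_\chi)=\chi([\psi])$ lies in $\ZZ_\ell$. By \eqref{eq.gamma},
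\[
\chi([\psi]-[\psi'])=\theta_\ell(\gamma_\chi)-\psi'(\gamma_\chi)\in n\ZZ_\ell.
\]
We conclude by Lemma~\ref{lem.test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $S\subset\Aff^d$, and write $m\Xi=[\psi_0]$ with $\psi_0$ Frobenian on $S\times\Aff^r$. Extend $\psi_0$ by zero, apply Proposition~\ref{prop.push} with $B=\Aff^d$ and modulus $mn$, and restrict to $S$. We get a Frobenian function $\psi_1$ on $S$ and an element $\Xi'\in K_S$ with
\[
m\Xi=[\psi_1]+mn\,\Xi'.
\]
Counting points shows that the values of $\psi_1$ are divisible by $m$ for large $q$. So $[\psi_1]=m[\psi]$ for a Frobenian function $\psi$ on $S$. Since $K_S$ is torsion free, $\Xi=[\psi]+n\Xi'$. A positive multiple of $\Xi'$ lies in $\Kc_S$, so $\Xi'\in\Kc_S$. This proves the first assertion.

If $\#\Xi\equiv0\bmod n$ for large $q$, then the values of $\psi$ are divisible by $n$ for large $q$, and hence $\Xi\in n\Kc_S$. The converse holds because counting respects the rules.
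\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.id}]
If $\#\Xi=0$, then $\Xi$ is divisible by Theorem~\ref{thm.main}.

The converse needs an argument, because divisibility by $n$ gives a congruence only for $q$ large in terms of $n$. We may assume $\Xi=[\psi]$ with $\psi$ Frobenian, and, extending by zero, that $S=\Aff^d$. Fix $q$, a point $s\in\FF_q^d$ and a prime $\ell\nmid q$. Let $a_k$ be the sum of $\psi(s,\cdot)$ computed over $\FF_{q^k}$.

By Grothendieck's trace formula \cite{SGA}, $a_k=\sum_jc_j\alpha_j^k$ for finitely many $c_j\in\overline\QQ_\ell$ and $\ell$-adic units $\alpha_j$. Hence $a_{1+i!}$ tends to $a_1$ in $\QQ_\ell$ as $i\to\infty$. On the other hand, $a_k$ tends to $0$ in $\QQ_\ell$ as $k\to\infty$, because $\Xi$ is divisible. So $a_1=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.compl}]
The assignment $\psi\mapsto[\psi]$ defines a ring homomorphism from the locally constant class functions $G_\kappa\to\ZZ/n$ to $\Kc_\kappa/n\Kc_\kappa$. It is surjective by Theorem~\ref{thm.main}. It is injective because counting respects the rules, and because every conjugacy class of a finite quotient of $G_\kappa$ is the Frobenius class for arbitrarily large $q$. For $\kappa=\QQ$ these $q$ can be taken to be primes, by Chebotarev's theorem. Now pass to the limit over $n$.
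\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.padic}]
The condition is sufficient by Theorem~\ref{thm.id}. Conversely, suppose that $f_p=0$ for almost all $p$.

The ring $\cA\otimes\QQ$ is a localization of $\QQ[\LL]$, hence a principal ideal domain. The module generated over it by the $\varphi_i$ is torsion free, so it has a basis $\varphi'_1,\dots,\varphi'_e$. After multiplying this basis by a unit, we have $\varphi_i=\sum_jc_{ij}\varphi'_j$ with $c_{ij}\in\ZZ[\LL]$. Then $f=\sum_j\Xi_j\otimes\varphi'_j$, where $\Xi_j:=\sum_ic_{ij}[X_i]$.

The $\varphi'_j$ are linearly independent over $\QQ(\LL)$ as functions on $\Lambda$. So there are $\lambda_1,\dots,\lambda_e\in\Lambda$ with $\det(\varphi'_j(\lambda_i))\neq0$. This determinant remains non-zero at $\LL=p$ for large $p$. Hence $\#\Xi_j(p,s)=0$ for all large primes $p$ and all $s\in S(p)$.

It remains to pass from primes to prime powers. Fix $\ell$ and extend $\#\Xi_j$ by zero to $\Aff^d$. By the trace formula and constructibility \cite{SGA}, there is an integer $M$ and a stratification of $\Aff^d_{\ZZ[1/M]}$ by normal integral schemes, flat over $\ZZ$, such that on each stratum $\#\Xi_j$ is given by a continuous $\ell$-adic class function on the fundamental group. By Chebotarev's theorem \cite[Chapter~9]{Se}, the Frobenius elements of points over large prime fields are dense in this group. So these class functions vanish. After removing the characteristics dividing $M$, we thus have $\#\Xi_j=0$, and $\Xi_j$ is divisible by Theorem~\ref{thm.id}.
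\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.tate}]
Extend $\Xi$ by zero to $\Aff^d$. By noetherian induction, it suffices to show that $\Xi$ vanishes in $K_\kappa$ for the residue field $\kappa$ of each point of $\Aff^d_\QQ$.

The class functions describing a ring-definable set depend only on the cyclic subgroup generated by their argument. By Artin's induction theorem, they are rational combinations of permutation characters. So, as in \cite{DL1,DL2}, rules (R1) and (R2) express a positive multiple of $\Xi$ through classes of varieties over $\kappa$. By resolution of singularities,
\[
m\Xi=N(V,\mathrm{id})-N(W,\mathrm{id}),
\]
where $m\geq1$ and $V,W$ are disjoint unions of smooth projective varieties. In the second case of the proposition, they have dimension at most one.

Since $\#\Xi=0$, the trace formula, Chebotarev's theorem and Deligne's purity theorem \cite{De} show that $H^i(V_{\bar\kappa},\QQ_\ell)$ and $H^i(W_{\bar\kappa},\QQ_\ell)$ have isomorphic semisimplifications for each $i$. Under (T), the motives of $V$ and $W$ are therefore isomorphic. In dimension at most one, the same conclusion holds unconditionally: the parts of degree $0$ and $2$ are determined by Artin representations, and the Jacobians are isogenous by Faltings' theorem \cite{FW}. By Lemma~\ref{lem.trace}, $m\Xi=0$, so $\Xi=0$.
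\end{proof}

\begin{rem}
We end with two comments on the scope of the results.
\begin{enumerate}
\item Exponential sums over finite fields are covered as well. Let $X$ be a ring-definable family over $S$ and let $h\colon X\to\Aff^1$ be ring-definable. The sum of $\Psi(h(x))$ over $X_s$ vanishes for all non-trivial additive characters $\Psi$ exactly when all fibers of $h$ on $X_s$ have the same cardinality. This is an identity over $S\times\Aff^1$, to which Theorem~\ref{thm.id} applies.
\item Theorems~\ref{thm.main} and \ref{thm.id} hold in every characteristic. In Theorem~\ref{thm.padic}, finitely many primes are excluded, because the reduction of integrals to point counts is only used for large $p$. In particular, we make no claim about integrals over local fields of small positive characteristic.
\end{enumerate}
\end{rem}

\end{document}
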